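\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\repdim}{rep.dim}
\newcommand{\Si}{\Sigma}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfD}{\mathsf D}
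\newcommand{\std}{\mathsf D^{b}_{\mathsf{st}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bbn}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\kos}[2]{{#1/\!\!/#2}}
\newcommand{\xra}{\xrightarrow}

\title[Dimensions without noetherian hypotheses]{Dimensions of triangulated categories\\ without noetherian hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The noetherian hypothesis in the lower bound of Bergh, Iyengar, Krause, and Oppermann for the dimension of a triangulated category can be dropped over every uncountable field, and over no countable field. When graded morphisms vanish in large negative degrees, it can be dropped over any field, and the bound improves by one. It follows that the representation dimension of every non-semisimple finite dimensional algebra over a perfect field exceeds the Krull dimension of its Hochschild cohomology.
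\end{abstract}

\maketitle

\section{Introduction}

Rouquier \cite{Rq:dim} defined the dimension of a triangulated category $\sfT$ by counting the cones that are required to reach every object from a single, optimally chosen, generator. A lower bound for this number has to apply to all generators at once. Bergh, Iyengar, Krause, and Oppermann \cite{BIKO} found such a bound in the presence of a central ring action.

Let $R=\bigoplus_{i\ge0}R^i$ be a graded-commutative ring acting centrally on $\sfT$, and let $X$ be an object. Consider the following conditions, required for each $Y\in\sfT$ and all large $n$:
\begin{enumerate}[\quad\rm(N)]
\item[(N)] the $R$-module $\bigoplus_{i\ge n}\Hom_\sfT(X,\Si^iY)$ is noetherian;
\item[(F)] the $R^0$-module $\Hom_\sfT(X,\Si^nY)$ has finite length.
\end{enumerate}
When both hold, \cite[Theorem~1.1]{BIKO} states that
\begin{equation}
\label{eq:BIKO}
\dim\sfT\ge\dim\End^*_\sfT(X)-1\,.
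\end{equation}
Bai and C\^ot\'e \cite{BC} adapted the method to wrapped Fukaya categories. Letz \cite{Le} proved that the depth of $\End^*_\sfT(X)$ is a lower bound for $\dim\sfT$ when all graded morphism modules are noetherian. Building on this, Mifune \cite{Mi} showed that the Krull dimension of a commutative noetherian ring is a lower bound for the dimension of its bounded derived category. Noetherian modules of morphisms are central to all these arguments.

Condition (F) is usually automatic in representation theory, whereas (N) is often false or unknown. This paper determines to what extent (N) is needed.

To state the results, let $R^\ev$ be the even part of $R$. We write $\tdeg_R\End^*_\sfT(X)$ for the supremum of the transcendence degrees of the domains $R^\ev/\fp$ over their subrings of degree zero, where $\fp$ runs through the homogeneous primes containing the annihilator of $\End^*_\sfT(X)$. Under (N) and (F) this is the number $\dim\End^*_\sfT(X)$ in \eqref{eq:BIKO}. Without (N), it is at least the Krull dimension of the image of $R^\ev$ in $\End^*_\sfT(X)$, provided the degree zero part of this image is artinian; see Lemma~\ref{lem:tdeg}.

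\begin{theorem}
\label{ithm:uncountable}
If $X$ satisfies {\rm(F)} and the residue fields of $R^0$ are uncountable, then
\[
\dim\sfT\ge\tdeg_R\End^*_\sfT(X)-1\,.
\]
\end{theorem}

The restriction on the residue fields is necessary. Over a countable field, condition (F) gives no lower bound that grows with the dimension of $R$.

\begin{theorem}
\label{ithm:countable}
For every countable field $k$ there exists a $k$-linear triangulated category $\sfT$ with finite dimensional morphism spaces, such that
\[
\dim\sfT\le 31\,,
\]
and such that a polynomial ring over $k$ in infinitely many variables of positive even degree acts centrally on $\sfT$ and faithfully on $\End^*_\sfT(X)$ for some object $X$.
\end{theorem}

Thus \eqref{eq:BIKO} holds for all Hom-finite triangulated categories over a field $k$ if and only if $k$ is uncountable. The category in Theorem~\ref{ithm:countable} has morphisms in arbitrarily large negative degrees. Once these are excluded, the field plays no role and the bound gains one.

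\begin{theorem}
\label{ithm:bounded}
Let $k$ be a field, or any artinian local ring. Let $\sfT$ be $k$-linear, and suppose that for all objects $Y,Z$ the $k$-module $\Hom_\sfT(Y,\Si^nZ)$ has finite length for each $n$ and is zero for $n\ll0$. For each graded-commutative $k$-algebra $R$ acting centrally on $\sfT$ and each object $X$, one has
\[
\dim\sfT\ge\tdeg_R\End^*_\sfT(X)\,.
\]
\end{theorem}

Theorems~\ref{ithm:uncountable} and \ref{ithm:bounded} are sharp. They are special cases of Theorems~\ref{thm:uncountable} and \ref{thm:bounded}, in which $R$ need only act on the thick subcategory generated by $X$.

As in \cite{BIKO}, the lower bounds come from Koszul objects and the Ghost Lemma. Filter-regular elements are no longer available, and we use general linear forms instead. General points were used to bound dimensions by Rouquier \cite{Rq:dim} and Oppermann \cite{Op}, and very general points, against countably many generators, by Olander \cite{Ol}. The device of multiplying by a power of an element to produce a ghost map is taken from Letz \cite{Le}; see also \cite{Mi}. For Theorem~\ref{ithm:bounded} one needs in addition to control which suspensions of a generator are used, and to bound the exponents before the linear forms are chosen. Theorem~\ref{ithm:countable} is proved in Section~\ref{sec:countable}, by enlarging a differential graded algebra repeatedly in degrees far from zero.

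The original motivation for \eqref{eq:BIKO} was Auslander's representation dimension. The second inequality below is \cite[Corollary~1.2]{BIKO}, which extends a result of Bergh \cite{Be}, with its finite generation hypothesis removed.

\begin{corollary}
\label{icor:Hoch}
Every non-semisimple finite dimensional algebra $A$ over a perfect field satisfies
\[
\dim\sfD^b(A)\ge\dim\HH^*(A)\qquad\text{and}\qquad\repdim A\ge\dim\HH^*(A)+1\,.
\]
\end{corollary}

Here $\dim\HH^*(A)$ is the Krull dimension of the even part of Hochschild cohomology. This and other applications are in Section~\ref{sec:applications}.

\section{Transcendence degree}

This section contains the commutative algebra that replaces the theory of eventually noetherian modules in \cite{BIKO}. Elements of graded objects are homogeneous.

\subsection*{Graded-commutative rings}
Let $R$ be a non-negatively graded, graded-commutative ring, let $\varphi\colon R\to\Gamma$ be a homomorphism of graded rings, and put $\fa=R^\ev\cap\Ker\varphi$. Define
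\[
\tdeg_R\Gamma=\sup\,\{\operatorname{tr.deg}_{R^0/\fp^0}(R^\ev/\fp)\mid \text{$\fp\supseteq\fa$ a homogeneous prime of $R^\ev$}\}\,.
\]
The supremum of the empty set is taken to be $0$, and so is the dimension of the zero module.

\begin{lemma}
\label{lem:tdeg}
With the notation above, the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item If $0\le d<\tdeg_R\Gamma$, there are a prime $\fq$ of $R^0$ and elements $y,z_1,\dots,z_d$ of $R$, all of the same even degree $e>0$, with this property: each polynomial over $R^0$ in $y,z_1,\dots,z_d$ whose value lies in $\fa$ has its coefficients in $\fq$.
\item If $R^0/\fa^0$ is artinian, then $\dim(R^\ev/\fa)\le\tdeg_R\Gamma$.
\item If the $R$-module $\Gamma^{\ge n}$ is noetherian and its components have finite length over $R^0$, then $\tdeg_R\Gamma$ is the Krull dimension of $\Gamma^{\ge n}$ over $R^\ev$.
\end{enumerate}
\end{lemma}

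\begin{proof}
(1) Choose $\fp\supseteq\fa$ giving transcendence degree greater than $d$, and set $\fq=\fp^0$. A transcendence basis of $R^\ev/\fp$ over $R^0/\fq$ can be chosen among the homogeneous elements of positive degree. Lift $d+1$ of its members and replace them by suitable powers.

(2) A minimal prime $\fp$ over $\fa$ is homogeneous, and $R^0/\fp^0$ is a field. The Krull dimension of a domain over a field is at most its transcendence degree.

(3) Let $I$ be the annihilator of $\Gamma^{\ge n}$ in $R^\ev$. By \cite[Remark~2.1 and Lemma~2.2]{BIKO}, the ring $R^\ev/I$ is noetherian with artinian degree zero part. It is thus finitely generated over that part, so its Krull dimension is the largest transcendence degree of a quotient by a homogeneous prime. One has $\fa\subseteq I$ and $I\cdot(R^\ev)^{\ge n}\subseteq\fa$. Hence $I$ and $\fa$ lie in the same homogeneous primes, except possibly for primes containing all elements of positive degree. The latter give transcendence degree zero.
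\end{proof}

\subsection*{General linear forms}
We call a module \emph{countably noetherian} if all its submodules are countably generated. This property passes to submodules, quotients, and extensions. It holds for modules of finite length, and for countably generated modules over a noetherian ring. The first part of the next lemma is a familiar counting argument in the spirit of Amitsur \cite{Am}; the second is a quantitative form of it.

\begin{lemma}
\label{lem:pencil}
Let $\Lambda$ be a commutative ring, $\fq$ a prime ideal, and $\mcA\subseteq\Lambda$ a set of elements that are distinct modulo $\fq$. Let $N$ be a graded $\Lambda[y,z]$-module, where $|y|=|z|$. Fix an integer $j$ and set $N(a)=\{v\in N^j\mid (z-ay)v=0\}$.
\begin{enumerate}[\quad\rm(1)]
\item Suppose $N^j$ is countably noetherian over $\Lambda$. For all but countably many $a\in\mcA$, each element of $N(a)$ is killed by $sy^m$ for some $s\in\Lambda\setminus\fq$ and $m\ge0$.
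\item Suppose $\Lambda$ is local with maximal ideal $\fq$, and $N^j$ has finite length $l$. Then $y^lN(a)=0$ for all but at most $l$ elements $a\in\mcA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finite subset of $\mcA\setminus\{a\}$. The operator $\prod_{b\in F}(z-by)$ kills $\sum_{b\in F}N(b)$, and acts on $N(a)$ as $sy^{|F|}$, where $s=\prod_{b\in F}(a-b)\notin\fq$. Thus
\begin{equation}
\label{eq:pencil}
sy^{|F|}\cdot\Big(N(a)\cap\sum_{b\in F}N(b)\Big)=0\,.
\end{equation}

(1) Let $\mcA'$ be the set of elements for which the conclusion fails. The module $\sum_{a\in\mcA'}N(a)$ is countably generated, so it equals the sum over a countable subset of $\mcA'$. By \eqref{eq:pencil}, that subset is all of $\mcA'$.

(2) If the conclusion fails for $a_0,\dots,a_l$, then \eqref{eq:pencil} shows that no $N(a_i)$ is contained in $\sum_{h<i}N(a_h)$. This forces $\length N^j>l$.
\end{proof}

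\section{Koszul objects}
\label{sec:koszul}

Let $\sfT$ be a triangulated category. We abbreviate $\Hom_\sfT(Y,\Si^jZ)$ to $\Hom^j(Y,Z)$. The symbols $\Hom^*(Y,Z)$ and $\Hom^{\le c}(Y,Z)$ denote the direct sums over all $j$ and over $j\le c$.

A central action of $R$ on a triangulated category is a homomorphism from $R$ to its graded center. We use only elements $r$ of even degree; these act by natural transformations $\id\to\Si^{|r|}$ commuting with $\Si$. If $R$ acts on the thick subcategory $\thick(X)$ generated by an object $X$, then for $Y\in\thick(X)$ and any $Z\in\sfT$, precomposition makes $\Hom^*(Y,Z)$ an $R^\ev$-module. When $\sfT$ is $k$-linear and $R$ is a $k$-algebra, the action of $R$ is assumed to extend that of $k$.

\subsection*{Thickenings}
For classes of objects $\mcX$ and $\mcY$, write $\mcX*\mcY$ for the class of objects $W$ admitting an exact triangle $W_1\to W\to W_2\to$ with $W_1\in\mcX$ and $W_2\in\mcY$. This operation is associative. An extension of retracts of objects in $\mcX$ and $\mcY$ is a retract of an object in $\mcX*\mcY$; see \cite[\S2.2]{BV}. We set $\mcX^{*0}=\{0\}$.

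Given an object $G$, let $\mcG_c$ be the class of finite direct sums of objects $\Si^jG$ with $j\le c$, and let $\mcG_\infty$ be the union of these classes. The retracts of objects in $\mcG_\infty^{*n}$ form the subcategory $\thick^n(G)$. If $Y$ is in $\thick^m(G)$, then $\thick^n(Y)\subseteq\thick^{mn}(G)$.

We need the Ghost Lemma in the following form; compare \cite[Lemma~4.11]{Rq:dim}.

\begin{lemma}[Ghost Lemma]
\label{lem:ghost}
Let $H_d\to H_{d-1}\to\dots\to H_0$ be natural transformations between covariant cohomological functors on $\sfT$. If each vanishes on a class $\mcX$, then their composite vanishes on all retracts of objects in $\mcX^{*d}$.
\end{lemma}

\begin{proof}
Take a triangle $W_1\to W\to W_2\to$ with $W_1\in\mcX^{*(d-1)}$ and $W_2\in\mcX$. The image of $H_d(W)$ in $H_{d-1}(W)$ maps to zero in $H_{d-1}(W_2)$, so it comes from $H_{d-1}(W_1)$. Now use induction on $d$.
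\end{proof}

The next lemma is the inductive step of a standard argument on compact objects; compare \cite[\S2.2]{BV}.

\begin{lemma}
\label{lem:factor}
Let $Y_1\to Y\to Y_2\to$ and $U'\to U\to W_2\to$ be exact triangles, and let $f\colon U\to Y$ be a morphism whose composite with $Y\to Y_2$ factors through $U\to W_2$. If every morphism $U'\to Y_1$ factors through an object in a class $\mcW$, then $f$ factors through an object in $\mcW*\{W_2\}$.
\end{lemma}

\begin{proof}
The composite $U'\to U\to Y$ lifts to $Y_1$, and the lift factors through some $W_1\in\mcW$. Hence $f$ factors through the homotopy pushout $W$ of $W_1\leftarrow U'\to U$. There is an exact triangle $W_1\to W\to W_2\to$, by \cite[Lemma~1.4.4]{Ne}.
\end{proof}

\begin{lemma}
\label{lem:window}
Suppose $\Hom^j(G,G)=0$ for $j<-w$, where $w\ge0$, and $\Hom^j(G,P)=0$ for $j<-m$. Let $n\ge1$ and $c=m+(n-1)(w+1)$. Each morphism to $P$ from an object of $\mcG_\infty^{*n}$ factors through an object of $\mcG_c^{*n}$. In particular, if $P$ is in $\thick^n(G)$, then it is a retract of an object in $\mcG_c^{*n}$.
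\end{lemma}

\begin{proof}
The case $n=1$ holds because $\Hom(\Si^jG,P)=0$ for $j>m$. For $n>1$, consider a morphism $Y\to P$ and a triangle $Y_1\to Y\to Y_2\to$ with $Y_1\in\mcG_\infty$ and $Y_2\in\mcG_\infty^{*(n-1)}$. The restriction $Y_1\to P$ factors through a morphism $W_1\to P$ with $W_1\in\mcG_m$. The cone $P'$ of the latter satisfies $\Hom^j(G,P')=0$ for $j<-(m+w+1)$. By induction, every morphism $Y_2\to P'$ factors through an object of $\mcG_c^{*(n-1)}$. Apply the dual of Lemma~\ref{lem:factor}.
\end{proof}

\subsection*{Towers of Koszul objects}
For an element $x\in\End^*(Y)$ of even degree $e$, the \emph{Koszul object} $\kos Yx$ is defined by an exact triangle
\begin{equation}
\label{eq:koszul}
\Si^{-e}Y\xra{\ x\ }Y\xra{\ \theta\ }\kos Yx\xra{\ \delta\ }\Si^{1-e}Y\,.
\end{equation}
This differs from the convention in \cite{BIKO} by a suspension.

Let $\Lambda$ be a commutative ring and $S=\Lambda[y,z_1,\dots,z_d]$ a polynomial ring on variables of even degree $e>0$. An \emph{$S$-object} is an object $Y$ with a homomorphism of graded rings $S\to\End^*(Y)$. Fix objects $X$ and $G$, an $S$-object $X_0$, and a morphism $f_0\colon X\to X_0$. A \emph{tower} for elements $a_1,\dots,a_d$ of $\Lambda$ is a sequence of $S$-objects
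\[
X_i=\kos{X_{i-1}}{x_i}\,,\qquad\text{where}\quad x_i=z_i-a_iy\,,
\]
such that the maps $\theta_i$ and $\delta_i$ in the triangles \eqref{eq:koszul} are $S$-linear. We set
\[
M_i=\Hom^*(X_i,G)\,,\qquad N_i=\Hom^*(X,X_i)\,,\qquad f_i=\theta_if_{i-1}\in N_i^0\,.
\]
These are graded $S$-modules, and there are exact sequences
\begin{gather}
M_{i-1}^{j+e-1}\longrightarrow M_i^j\longrightarrow M_{i-1}^j\xra{\ x_i\ }M_{i-1}^{j+e}\,,\label{eq:M}\\
N_{i-1}^{j-e}\xra{\ x_i\ }N_{i-1}^j\longrightarrow N_i^j\longrightarrow N_{i-1}^{j+1-e}\,.\label{eq:N}
\end{gather}
The element $a_i$ will always be chosen general with respect to the module
\[
L_{i-1}=M_{i-1}\oplus(N_{i-1}/Sf_{i-1})\,.
\]
The first summand produces ghost maps. The second keeps their composite from vanishing, by means of the following observation.

\begin{lemma}
\label{lem:step}
Let $s\in S$ satisfy $sf_i=0$. If $u\in S$ annihilates the kernel of $x_i$ on $L_{i-1}^{|s|-e}$, then $(us-x_ih)f_{i-1}=0$ for some $h\in S$ of degree $|us|-e$.
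\end{lemma}

\begin{proof}
By \eqref{eq:N} one has $sf_{i-1}=x_iv$ with $v\in N_{i-1}^{|s|-e}$. The class of $v$ in $N_{i-1}/Sf_{i-1}$ is killed by $x_i$, and hence by $u$. Write $uv=hf_{i-1}$ and multiply by $x_i$.
\end{proof}

For a prime $\fq$ of $\Lambda$ we set
\[
\fP_i=\fq S+(x_1,\dots,x_i)\,.
\]
This ideal is prime, since $S/\fP_i\cong(\Lambda/\fq)[y,z_{i+1},\dots,z_d]$. It contains no element $sy^m$ with $s\in\Lambda\setminus\fq$.

\begin{proposition}
\label{prop:uncountable}
Let $R$ act centrally on $\thick(X)$, and assume the residue fields of $R^0$ are uncountable. Let $G$ be an object such that $\Hom^j(X,X\oplus G)$ is countably noetherian over $R^0$ for $j\gg0$. If $0\le d<\tdeg_R\End^*(X)$, then some $d$-fold Koszul object on $X$ is not in $\thick^d(G)$.
\end{proposition}

\begin{proof}
Take $\fq$ and $y,z_1,\dots,z_d$ from Lemma~\ref{lem:tdeg}(1). Put $\Lambda=R^0$, $X_0=X$, and $f_0=\id_X$. The evident map $S\to R$ makes each object of $\thick(X)$ an $S$-object, and all morphisms between such objects are $S$-linear. Let $U$ be the multiplicative set of elements $sy^m$ with $s\in\Lambda\setminus\fq$ and $m\ge0$.

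We choose $a_1,\dots,a_d$ successively. By \eqref{eq:M} and \eqref{eq:N}, the module $L_{i-1}^j$ is countably noetherian for $j\gg0$. As $\Lambda/\fq$ is uncountable, Lemma~\ref{lem:pencil}(1) provides $a_i$ such that the kernel of $x_i$ on $L_{i-1}$ is $U$-torsion in all large degrees. Since $y\in U$ has positive degree, this kernel is $U$-torsion in every degree.

We claim that the annihilator of $f_i$ lies in $\fP_i$. For $i=0$ this holds by the choice of $y,z_1,\dots,z_d$. Suppose $i>0$ and $sf_i=0$. The proof of Lemma~\ref{lem:step} needs $u$ to kill only one element of the kernel, so it yields $u\in U$ and $h\in S$ with $(us-x_ih)f_{i-1}=0$. By induction $us\in\fP_i$, and so $s\in\fP_i$. This proves the claim. In particular, $f_d$ is not $U$-torsion.

The functors $H_i=U^{-1}\Hom^*(X_i,-)$ are cohomological on $\sfT$. By \eqref{eq:M}, the transformation $H_i\to H_{i-1}$ induced by $\theta_i$ vanishes on $\mcG_\infty$. The composite $H_d\to H_0$ takes $\id_{X_d}$ to $f_d$, so it does not vanish on $X_d$. By the Ghost Lemma, $X_d$ is not in $\thick^d(G)$.
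\end{proof}

\subsection*{Uniform towers}
Over a countable field, a linear form can be made general only in finitely many degrees, and over a finite field even this requires an extension of scalars. The next lemma allows us to extend scalars without an enhancement. It is an elementary instance of the results of Balmer \cite{Ba} on separable extensions.

\begin{lemma}
\label{lem:scalars}
Let $\sfT$ be $k$-linear, and let $\Lambda=k[t]/(p)$, where the derivative $p'$ is invertible modulo $p$. Suppose that $\Lambda$ acts $k$-linearly on $Y$ and commutes with $x$. Then $\Lambda$ acts $k$-linearly on $\kos Yx$ in such a way that the maps in \eqref{eq:koszul} are $\Lambda$-linear.
\end{lemma}

\begin{proof}
Choose an endomorphism $\tau$ of $\kos Yx$ with $\tau\theta=\theta t$ and $\delta\tau=t\delta$. Then $p(\tau)\theta=0$ and $\delta p(\tau)=0$. The first equality shows that $p(\tau)$ factors through $\delta$, and so the second gives $p(\tau)^2=0$. Pick $q\in k[t]$ with $qp'\equiv1$ modulo $p$, and set $\tau'=\tau-p(\tau)q(\tau)$. This endomorphism is still compatible with $\theta$ and $\delta$, and
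\[
p(\tau')=p(\tau)\big(1-p'(\tau)q(\tau)\big)=0\,.\qedhere
\]
\end{proof}

The point of the following result is that the functions $\ell$ and $b$ do not depend on $J$.

\begin{proposition}
\label{prop:uniform}
Let $k$ be an artinian local ring and $\sfT$ a $k$-linear triangulated category in which $\Hom^{\le c}(Y,Z)$ has finite length for all $Y,Z$, and $c$. Let $R$ be a graded-commutative $k$-algebra acting centrally on $\thick(X)$, let $G$ be an object, and let $0\le d<\tdeg_R\End^*(X)$.

There exist $y\in R$, of even degree $e>0$, and functions $\ell,b\colon\bbn\to\bbn$ such that, for each $J\in\bbn$, there is a morphism $f\colon X\to K$ in $\thick(X)$ with the following properties:
\begin{enumerate}[\quad\rm(1)]
\item $K$ is an iterated extension of objects $\Si^{-j}X$ with $0\le j\le de$;
\item $y^Jf\ne0$;
\item $y^{b(c)}gf=0$ whenever $0\le c\le J$ and $g$ is a morphism from $K$ to a retract of an object in $\mcG_c^{*d}$;
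\item for each $c\in\bbn$, the chain of kernels of $1,y,y^2,\dots$ on $\Hom^{\le c}(K,G)$ has at most $\ell(c)$ strict inclusions.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $y,z_1,\dots,z_d$ from Lemma~\ref{lem:tdeg}(1). The prime given there contracts to the maximal ideal $\fm$ of $k$. Define
\[
\ell(c)=2^d\length_k\Hom^{\le c+de}(X,X\oplus G)\,,\qquad\phi(c)=c+e\ell(c)\,,\qquad b(c)=\frac{\phi^d(c)-c}{e}\,,
\]
where $\phi^d$ is the $d$th iterate. The functions $\ell$ and $\phi$ are non-decreasing, and $\phi(c)\ge c$. Given $J$, put $J'=\phi^d(eJ)$.

If $k/\fm$ is infinite, let $\Lambda=k$. Otherwise let $\Lambda=k[t]/(p)$, where $p$ is a monic lift of an irreducible polynomial over $k/\fm$ of large degree. In either case $\Lambda$ is local with maximal ideal $\fq=\fm\Lambda$, it is free over $k$ of finite rank $r$, and we may assume that its residue field has more than $\ell(J')$ elements.

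Let $X_0=\Lambda\otimes_kX\cong X^r$, and let $f_0\colon X\to X_0$ be induced by the unit. The actions of $\Lambda$ and $R$ make $X_0$ an $S$-object. By Lemma~\ref{lem:scalars}, a tower exists for any choice of $a_1,\dots,a_d\in\Lambda$, and it can be built one step at a time. The length of a $\Lambda$-module is its length over $k$ divided by $r$. Thus \eqref{eq:M} and \eqref{eq:N} give
\begin{equation}
\label{eq:length}
\length_\Lambda(M_i\oplus N_i)^{\le c}\le\ell(c)\qquad\text{for $0\le i\le d$ and $c\in\bbn$},
\end{equation}
whatever the $a_i$ are.

Apply Lemma~\ref{lem:pencil}(2) to $L_{i-1}$ in each degree $j\le J'$. Altogether this excludes at most $\ell(J')$ members of a set of representatives of $\Lambda/\fq$. Hence we can choose $a_1,\dots,a_d$ successively so that
\begin{equation}
\label{eq:general}
\text{$y^{\ell(c)}$ kills the kernel of $x_i$ on $L_{i-1}^{\le c}$, for $0\le c\le J'$.}
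\end{equation}
Set $K=X_d$ and $f=f_d$. Property (1) is clear from \eqref{eq:koszul}. Property (4) follows from \eqref{eq:length}, as the kernels in question are $\Lambda$-submodules.

For (2) we prove the following claim by induction on $i$: if $sf_i=0$ and $\phi^i(|s|)\le J'$, then $s\in\fP_i$. One has $N_0\cong\Lambda\otimes_k\End^*(X)$, with $f_0=1\otimes\id_X$. The annihilator of $\id_X$ in $k[y,z_1,\dots,z_d]$ consists of polynomials with coefficients in $\fm$. Since $\Lambda$ is flat over $k$, the annihilator of $f_0$ lies in $\fq S=\fP_0$. For $i>0$, Lemma~\ref{lem:step} and \eqref{eq:general} give
\[
(y^{\ell(|s|)}s-x_ih)f_{i-1}=0\,.
\]
The element in parentheses has degree $\phi(|s|)$, so it lies in $\fP_{i-1}$ by induction. Thus $y^{\ell(|s|)}s\in\fP_i$, and $s\in\fP_i$. This proves the claim. As $y^J\notin\fP_d$, it gives (2).

For (3), put $c_d=c$ and $c_{i-1}=\phi(c_i)$; these numbers are at most $J'$. Precomposition with $\theta_iy^{\ell(c_i)}$ is a natural transformation
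\[
\Hom^{c_i}(X_i,-)\longrightarrow\Hom^{c_{i-1}}(X_{i-1},-)\,.
\]
It vanishes on $\mcG_0$, by \eqref{eq:M} and \eqref{eq:general}. The composite of these $d$ transformations, followed by precomposition with $f_0$, sends $g$ to $y^{b(c)}gf$. Since $\mcG_c^{*d}=\Si^c\mcG_0^{*d}$, the Ghost Lemma gives (3).
\end{proof}

\section{The dimension of a triangulated category}

By definition, $\dim\sfT\le n$ means that $\sfT=\thick^{n+1}(G)$ for some object $G$. Modules of finite length are countably noetherian, so the next result contains Theorem~\ref{ithm:uncountable}.

\begin{theorem}
\label{thm:uncountable}
Let $X$ be an object of a triangulated category $\sfT$, and let $R$ be a graded-commutative ring acting centrally on $\thick(X)$. Assume that the residue fields of $R^0$ are uncountable, and that for each $Y\in\sfT$ the $R^0$-module $\Hom^j(X,Y)$ is countably noetherian for $j\gg0$. Then
\[
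\dim\sfT\ge\tdeg_R\End^*(X)-1\,.
\]
\end{theorem}

\begin{proof}
If $0\le d<\tdeg_R\End^*(X)$, then Proposition~\ref{prop:uncountable} shows that $\thick^d(G)\ne\sfT$ for every $G$. Hence $\dim\sfT\ge d$.
\end{proof}

For Theorem~\ref{ithm:bounded} we add one more step to the tower, using a power of $y$. The pigeonhole principle confines its exponent to a finite set that is known in advance.

\begin{theorem}
\label{thm:bounded}
Let $k$ be an artinian local ring and $\sfT$ a $k$-linear triangulated category. Assume that, for all objects $Y$ and $Z$, the module $\Hom^j(Y,Z)$ has finite length for each $j$ and is zero for $j\ll0$. If $X$ is an object and $R$ a graded-commutative $k$-algebra acting centrally on $\thick(X)$, then
\[
\dim\sfT\ge\tdeg_R\End^*(X)\,.
\]
\end{theorem}

\begin{proof}
Suppose, to the contrary, that $\sfT=\thick^{d+1}(G)$ with $0\le d<\tdeg_R\End^*(X)$. We may assume that $X$ is a direct summand of $G$. Choose $w\ge0$ with $\Hom^j(G,G)=0$ for $j<-w$, and set $c=w+d(w+1)$.

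Let $y,e,\ell,b$ be as in Proposition~\ref{prop:uniform}. Define
\[
m_0=0\,,\qquad m_{t+1}=m_t+b(c+em_t)+w+1\,,\qquad J=c+em_{\ell(c)+1}\,,
\]
and let $f\colon X\to K$ be the morphism that the proposition provides for this $J$. By property (4), there is a $t\le\ell(c)$ such that, with $m=m_t$ and $n=m_{t+1}$, the elements $y^m$ and $y^n$ have the same kernel on $\Hom^{\le c}(K,G)$.

Let $P=\kos K{y^n}$, with its morphism $\theta\colon K\to P$. By property (1), both $K$ and $P$ are iterated extensions of objects $\Si^{-j}X$ with $j\ge0$. Therefore
\begin{equation}
\label{eq:vanish}
\Hom^j(G,K)=0=\Hom^j(G,P)\qquad\text{for $j<-w$}.
\end{equation}
Lemma~\ref{lem:window} gives a split monomorphism $\iota\colon P\to W$ and an exact triangle
\[
W'\longrightarrow W\xra{\ \pi\ }W''\longrightarrow\qquad\text{with $W'\in\mcG_c^{*d}$ and $W''\in\mcG_c$}.
\]
The components of $\pi\iota\theta$ lie in $\Hom^{\le c}(K,G)$. They are killed by $y^n$, because $\theta$ is, and hence they are killed by $y^m$. It follows that $y^m\iota\theta$ factors through a morphism $g\colon K\to\Si^{em}W'$.

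The target of $g$ is in $\mcG_{c+em}^{*d}$, and $c+em\le J$. Property (3) yields $y^{b(c+em)}gf=0$. Since $\iota$ is split and $m+b(c+em)=n-w-1$, we obtain $\theta\circ(y^{n-w-1}f)=0$. The triangle defining $P$ now shows that
\[
y^{n-w-1}f=y^nv\qquad\text{for some $v\in\Hom^{-e(w+1)}(X,K)$}.
\]
By \eqref{eq:vanish} one has $v=0$. As $n\le J$, this contradicts property (2).
\end{proof}

\section{Countable fields}
\label{sec:countable}

In this section we prove Theorem~\ref{ithm:countable}. The category consists of the perfect modules over a differential graded (dg) algebra, which is obtained as a colimit. Each step makes one prescribed module easy to build, and leaves the cohomology unchanged in a large range of degrees.

Let $k$ be a field. Until the last subsection, $R=k[x_1,\dots,x_n]$ is a polynomial ring on variables of positive even degree, with zero differential. Modules are right dg modules, and $R$ acts centrally on all algebras and bimodules. We refer to \cite{Ke} for the derived category $\sfD(E)$ of a dg algebra $E$.

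An $E$-module is \emph{finite semifree} if it has a finite filtration whose factors are suspensions of $E$. The subcategory $\thick(E)$ of $\sfD(E)$ consists of the retracts of such modules. We call a module \emph{small} if its total cohomology is finite dimensional over $k$.

A dg $R$-algebra $E$ is \emph{admissible} if it is finite semifree over $R$ and its unit $R\to E$ is a split monomorphism in $\sfD(R)$. In that case $H^*(E)$ is a finitely generated $R$-module, so it is bounded below and finite dimensional in each degree. A homomorphism of dg algebras is \emph{$N$-close} if it is bijective on $H^j$ for $|j|\le N$.

\subsection*{Absorbing tensor products}
We first find a module that is closed, up to one cone, under tensoring with a given module.

\begin{lemma}
\label{lem:absorb}
For each finite semifree $R$-module $V$ there is a finite semifree $R$-module $Y$ such that, in $\sfD(R)$, the module $R$ is a retract of $Y$ and $V\otimes_RY$ is in $\thick^2(Y)$.
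\end{lemma}

\begin{proof}
Say that a finitely generated dg $R$-module $Y$ is \emph{stable} if $V\otimes_RY\in\thick^2(Y)$. We show that each finitely generated dg module $W$ is a direct summand of a stable one. By noetherian induction, we may assume that $W$ is killed by a proper homogeneous ideal $\fa$, and that the statement holds for modules killed by any strictly larger homogeneous ideal.

Suppose $\fa$ is not prime, and choose $r,s\notin\fa$ with $rs\in\fa$. The module $W'=V\otimes_RW$ is killed by $\fa$. Thus $rW'$ is killed by $\fa+(s)$, and $W'/rW'$ by $\fa+(r)$. These two modules are summands of stable modules $Y'$ and $Y''$, and then $W\oplus Y'\oplus Y''$ is stable.

Suppose $\fa$ is prime. Set $A=R/\fa$ and $W'=V\otimes_R(W\oplus A)$, and let $Q$ be the graded field of fractions of $A$. The complex $Q\otimes_AW'$ has a basis consisting of cycles $u_j$ and pairs $v_i,\partial v_i$. After multiplying by nonzero elements of $A$, we may take $v_i$ in $W'$ and $u_j$ to be cycles in $W'$. These elements freely generate a dg $A$-submodule $F$ of $W'$, which is quasi-isomorphic to a finite sum of suspensions of $A$. The quotient $W'/F$ is a finitely generated torsion $A$-module, so it is a summand of a stable module $Y'$. Then $W\oplus A\oplus Y'$ is stable.

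Now take $W=R$. Since $R$ has finite global dimension, the resulting stable module is quasi-isomorphic to a finite semifree one.
\end{proof}

\begin{lemma}
\label{lem:bimodule}
Let $E$ be admissible and $P$ a finite semifree $E$-module. There is an $E$-bimodule $X$, finite semifree as a right module, such that in $\sfD(E)$ one has
\[
P\in\thick^1(X)\qquad\text{and}\qquad P\otimes_EX\in\thick^2(X)\,.
\]
If $P$ is small, then $X$ can be chosen small.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:absorb} to the $R$-module $V$ underlying $P$. Set $X=E\otimes_RY\otimes_RP$, with $E$ acting on the left through the first factor and on the right through the last. In $\sfD(E)$, the module $P$ is a retract of $Y\otimes_RP$, which is a retract of $X$ because the unit of $E$ splits. Moreover $P\otimes_EX\cong V\otimes_RY\otimes_RP$ is in $\thick^2(Y\otimes_RP)$. Finally, $X$ has a finite filtration by suspensions of $P$, so it is small if $P$ is.
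\end{proof}

For $X$ as in the lemma, write $X^\vee=\Hom_E(X,E)$ for the dual of the right module. It is an $E$-bimodule, and there is an isomorphism of bimodules $X\otimes_EX^\vee\cong\End_E(X)$. In this section $\Hom_E$ and $\End_E$ denote complexes of homomorphisms.

\subsection*{Small modules}
The next construction attaches two copies of $X$ to $E$. Using two copies allows one to recover $X$ with a single cone. The attaching maps cancel the new endomorphisms in degrees near zero.

\begin{proposition}
\label{prop:small}
Let $E$ be admissible, $P$ a small finite semifree $E$-module, and $N\in\bbn$. There is an $N$-close homomorphism of admissible $R$-algebras $E\to E'$ such that $P\otimes_EE'$ is in $\thick^{10}(E')$.
\end{proposition}

\begin{proof}
Take a small bimodule $X$ from Lemma~\ref{lem:bimodule}. Then $X^\vee$ is small as well. Indeed, $H^*\End_E(X)$ is finite dimensional, so all elements of $R$ of large degree kill the finitely generated $R$-module $H^*(X^\vee)$.

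For an even integer $a\ge0$, form the trivial extension algebra
\[
B=E\oplus\Si^{-a}X\oplus\Si^{-3a}X^\vee\,,
\]
in which the product of any two elements from the last two summands is zero. Set $\bar X=X\otimes_EB$. There are homomorphisms of $E$-$B$-bimodules
\[
\alpha\colon\Si^{-a}\bar X\longrightarrow B\qquad\text{and}\qquad\beta\colon B\longrightarrow\Si^{3a}\bar X\,.
\]
The first is multiplication in $B$. The second sends $1$ to the element of $X\otimes_EX^\vee$ corresponding to $\id_X$. We use the same letters for suspensions of these maps. Both $\beta\alpha$ and $\alpha\beta$ involve products that vanish in $B$, so both are zero.

Let $G$ be the total complex of
\[
\Si^{-a}\bar X\xra{\ \alpha\ }B\xra{\ \beta\ }\Si^{3a}\bar X\,.
\]
It is an $E$-$B$-bimodule, finite semifree over $B$. Put $E'=\End_B(G)$. The left action on $G$ gives a homomorphism $E\to E'$.

\smallskip
\emph{The cohomology of $E'$.}
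Give the three summands of $B$ the weights $0,1,3$, and give the generators of the three terms of $G$ the weights $1,0,-3$. Then $\alpha$ and $\beta$ preserve weights. As a dg $R$-module, $E'$ is therefore a finite direct sum of weight components
\[
E'_w=\Si^{-aw}C_w\,,
\]
where $C_w$ is independent of $a$. Each component has a finite filtration by suspensions of complexes
\[
\Hom_E(U,U'\otimes_EL)\qquad\text{with $U,U'\in\{E,X\}$ and $L\in\{E,X,X^\vee\}$}.
\]
All of these are finite semifree over $R$. All are small, except possibly the one with $U=U'=L=E$, and that one has weight zero. Hence $C_w$ is small for $w\ne0$.

Let $D=\End_E(X)$, and let $\lambda\colon E\to D$ be the left action. The differences between the weights $1,0,-3$ of distinct terms are $\pm1,\pm3,\pm4$. Comparing with the weights of $B$, one finds exactly five contributions to $E'_0$. Three are the endomorphism complexes $D,E,D$ of the terms. The other two are $\Hom_E(X,X)=D$, from the first term to the second, and $\Hom_E(E,X\otimes_EX^\vee)\cong D$, from the second to the third. Thus, up to signs, $E'_0$ is the total complex of
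\[
D\oplus E\oplus D\longrightarrow D\oplus D\,,\qquad(g,u,h)\longmapsto(g-\lambda(u),\ \lambda(u)-h)\,.
\]
This map is surjective, and its kernel is the image of $E$. So $E\to E'_0$ is a quasi-isomorphism. It follows that $E'$ is admissible, and that $E\to E'$ is $N$-close for $a\gg0$.

\smallskip
\emph{Building $P\otimes_EE'$.}
Let $T$ be the total complex of
\[
\Si^{-a}\bar X\xra{\ \alpha\ }B\xra{\ \binom{\beta}{\beta}\ }\Si^{3a}\bar X\oplus\Si^{3a}\bar X\xra{\ (0\ \,\alpha)\ }\Si^{4a}B\xra{\ \beta\ }\Si^{7a}\bar X\,.
\]
The second middle summand and the last two terms form a submodule isomorphic to a suspension of $G$, with quotient $G$. Hence $T$ is in $\thick^2(G)$. On the other hand, the first middle summand is a direct summand of $T$. A complement is obtained by replacing the middle term with its diagonal. Therefore $\bar X\in\thick^2(G)$ in $\sfD(B)$.

The module $P\otimes_EG$ has a filtration whose three factors are suspensions of $P\otimes_EX\otimes_EB$, of $P\otimes_EB$, and of $P\otimes_EX\otimes_EB$ again. By the choice of $X$ these lie in $\thick^2(\bar X)$, $\thick^1(\bar X)$, and $\thick^2(\bar X)$. Thus
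\[
P\otimes_EG\in\thick^5(\bar X)\subseteq\thick^{10}(G)\,.
\]
The exact functor $\Hom_B(G,-)\colon\sfD(B)\to\sfD(E')$ takes $G$ to $E'$, and it takes $P\otimes_EG$ to $P\otimes_EE'$ because $P$ is finite semifree. This completes the proof.
\end{proof}

\subsection*{Arbitrary modules}
We reduce the general case to that of small modules by first altering $E$ in large positive degrees.

\begin{proposition}
\label{prop:any}
Let $E$ be admissible, $P$ a finite semifree $E$-module, and $N\in\bbn$. There is an $N$-close homomorphism of admissible $R$-algebras $E\to E''$ such that $P\otimes_EE''$ is in $\thick^{32}(E'')$.
\end{proposition}

\begin{proof}
Take $X$ from Lemma~\ref{lem:bimodule}. Set $D=\End_E(E\oplus X)$, and let $\lambda\colon E\to D$ be the left action. As a dg $R$-module, $D=\lambda(E)\oplus D'$, where $D'=X\oplus X^\vee\oplus\End_E(X)$ is finite semifree. Since $P\otimes_E(E\oplus X)$ is in $\thick^2(E\oplus X)$, applying $\Hom_E(E\oplus X,-)$ gives
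\begin{equation}
\label{eq:D}
P\otimes_ED\in\thick^2(D)\qquad\text{in $\sfD(D)$}.
\end{equation}

Let $K_m$ be the Koszul dg algebra over $R$ on $x_1^m,\dots,x_n^m$. It is finite semifree and small. There is an exact triangle $I_m\to R\to K_m\to$, where $I_m=\Si^{-1}(K_m/R)$ is finite semifree with generators in degrees at least $2m$.

Let $E'$ be the homotopy pullback of the homomorphisms of dg algebras
\[
E\otimes_RK_m\xra{\ \lambda\otimes1\ }D\otimes_RK_m\longleftarrow D\,.
\]
Explicitly, it is the triangular matrix algebra
\[
E'=\begin{pmatrix}E\otimes_RK_m&\Si^{-1}(D\otimes_RK_m)\\0&D\end{pmatrix},
\]
with differential modified by the graded commutator with the element $\Si^{-1}1$ in the upper right corner. The assignment $u\mapsto\operatorname{diag}(u\otimes1,\lambda(u))$ is a homomorphism of dg algebras $E\to E'$.

The algebra $E'$ is finite semifree over $R$. The decomposition $D=\lambda(E)\oplus D'$ identifies $E\to E'$, in $\sfD(R)$, with the inclusion
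\[
E\longrightarrow E\oplus(D'\otimes_RI_m)\,.
\]
So $E'$ is admissible, and we may fix $m$ so large that $E\to E'$ is $N$-close. The projection $E'\to D$ is a surjective homomorphism of dg algebras with small kernel, and its restriction to $E$ is $\lambda$.

We now work in $\sfD(E')$. Let $\mcE$ be the class of finite sums of suspensions of $E'$, let $\mcF$ be the class of small modules, and let $\mcZ$ be the class of small finite semifree modules. Each finite sum of suspensions of $D$ lies in $\mcE*\mcF$. Also $P'=P\otimes_EE'$ lies in $\mcF*\{P\otimes_ED\}$. By \eqref{eq:D}, the module $P'$ is thus a retract of an object in
\[
\mcF*\mcE*\mcF*\mcE*\mcF\,.
\]

Let $U$ be a finite semifree $E'$-module and $F$ a small one. Then $\Hom^j(U,F)=0$ for $j\gg0$, so there are no nonzero morphisms $I_l\otimes_RU\to F$ when $l\gg0$. Consequently each morphism $U\to F$ factors through $K_l\otimes_RU$, which is in $\mcZ$. Up to isomorphism, finite semifree modules are closed under cones and suspensions. We may therefore apply Lemma~\ref{lem:factor} repeatedly to the split monomorphism from $P'$. It follows that $P'$ is a retract of an object in
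\[
\{Z_1\}*\mcE*\{Z_2\}*\mcE*\{Z_3\}\qquad\text{for some $Z_1,Z_2,Z_3\in\mcZ$}.
\]
Let $E'\to E''$ be given by Proposition~\ref{prop:small} for the module $Z_1\oplus Z_2\oplus Z_3$. Then $P\otimes_EE''$ is built from $E''$ in $10+1+10+1+10=32$ steps.
\end{proof}

\subsection*{Passing to the limit}
The next result contains Theorem~\ref{ithm:countable}. Its proof is the only place where countability is used.

\begin{theorem}
\label{thm:countable}
Let $k$ be a countable field. There are a polynomial ring $R=k[x_1,x_2,\dots]$, on variables of positive even degree, and a dg $R$-algebra $E$ with these properties:
\begin{enumerate}[\quad\rm(1)]
\item $H^j(E)$ is finite dimensional over $k$ for each $j$;
\item the map $R\to H^*(E)$ is injective;
\item $\thick(E)=\thick^{32}(E)$ in $\sfD(E)$.
\end{enumerate}
Hence $\sfT=\thick(E)$ is Hom-finite and carries a central action of $R$, with $\dim\sfT\le31$ and $\tdeg_R\End^*_\sfT(E)=\infty$.
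\end{theorem}

\begin{proof}
We construct admissible algebras $E_n$ over $R_n=k[x_1,\dots,x_n]$, together with $n$-close homomorphisms of $R_n$-algebras $E_n\to E_{n+1}$. Start with $E_0=R_0=k$.

Each $E_r$ will be countable, so its finite semifree modules can be listed, up to isomorphism, as $P_{r,0},P_{r,1},\dots$. Fix a surjection $n\mapsto(r(n),s(n))$ from $\bbn$ to $\bbn\times\bbn$ with $r(n)\le n$.

Given $E_n$, adjoin a central variable $x_{n+1}$ of even degree. Since $H^*(E_n)$ is bounded below, we can take this degree so large that $E_n\to E_n[x_{n+1}]$ is $n$-close. The algebra $E_n[x_{n+1}]$ is admissible over $R_{n+1}$. Apply Proposition~\ref{prop:any} to it, with $N=n$ and the module induced from $P_{r(n),s(n)}$, and call the result $E_{n+1}$.

Let $E$ be the colimit of the $E_n$ and $R$ the union of the $R_n$. Cohomology commutes with this colimit. Thus $H^j(E)\cong H^j(E_{|j|})$, which gives (1). Each map $R_n\to H^*(E_n)$ is injective, which gives (2).

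A finite semifree $E$-module is described by a finite strictly triangular matrix over $E$, subject to finitely many equations. It is therefore induced from some $P_{r,s}$. For $n$ with $(r(n),s(n))=(r,s)$, the module $P_{r,s}\otimes_{E_r}E_{n+1}$ is in $\thick^{32}(E_{n+1})$. Extending scalars to $E$ and taking retracts gives (3).
\end{proof}

\begin{remark}
If $k\subset k'$ is an uncountable field extension, then Theorem~\ref{thm:uncountable} applies to the perfect modules over $k'\otimes_kE$ and shows that they form a category of infinite dimension. So the dimension of a Hom-finite category can jump from finite to infinite under an extension such as $\overline{\mathbb Q}\subset\mathbb C$. We have not determined the least number that can replace $31$.
\end{remark}

\section{Applications}
\label{sec:applications}

Let $k$ be an artinian local ring and $A$ an Artin $k$-algebra with radical $\fr$. We write $\sfD^b(A)$ for the bounded derived category of finitely generated $A$-modules. Its quotient by the perfect complexes is the stable derived category $\std(A)$ of Buchweitz \cite{Bu}. Throughout, $R$ is a graded-commutative $k$-algebra acting centrally on $\sfD^b(A)$, and $X$ is a finitely generated $A$-module.

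\subsection*{Artin algebras}
The hypothesis used in \cite[Corollary~5.7]{BIKO} forces $A$ to be Gorenstein. The next result applies to every $A$.

\begin{theorem}
\label{thm:artin}
One has $\dim\sfD^b(A)\ge\tdeg_R\Ext^*_A(X,X)$. If the residue field of $k$ is uncountable, then also
\[
\dim\std(A)\ge\tdeg_R\Ext^*_A(X,X)-1\,.
\]
\end{theorem}

\begin{proof}
The first inequality is a case of Theorem~\ref{thm:bounded}.

The action of $R$ descends to $\std(A)$. Let $Y$ be an object of $\sfD^b(A)$ and $Q$ a projective resolution of it. Each morphism from a perfect complex to $Y$ factors through some brutal truncation $Q^{>-n}$. It follows that $\Hom_{\std(A)}(X,Y)$ is the colimit over $n$ of the modules $\Hom_{\sfD^b(A)}(X,Q^{\le-n})$. It is thus countably generated over $k$, and hence countably noetherian over $R^0$.

By Theorem~\ref{thm:uncountable}, it remains to see that the transcendence degree does not drop on passing to $\std(A)$. Let $\fp$ be a homogeneous prime of $R^\ev$ that contains the annihilator of $\Ext^*_A(X,X)$ and misses some element $y$ of positive degree; other primes contribute zero. Suppose $r\in R^\ev$ vanishes on $X$ in $\std(A)$. Then $r\cdot\id_X$ factors through a perfect complex $F$ in $\sfD^b(A)$. Since $\Hom^j(F,F)=0$ for $j\gg0$, we get $y^mr\cdot\id_X=0$ for large $m$. Hence $r\in\fp$, as required.
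\end{proof}

We do not know whether the second inequality holds over countable fields. Theorem~\ref{thm:countable} shows that it cannot be deduced there from a general result on Hom-finite categories.

\subsection*{Representation dimension}
The number $\repdim A$ is the least global dimension of $\End_A(G)$, as $G$ ranges over the finitely generated modules that are both generators and cogenerators. We use two results of Auslander \cite{Au}. First, $\repdim A\ge2$ unless $A$ is semisimple. Second, if $d\ge1$ and such a module $G$ has an endomorphism ring of global dimension at most $d+1$, then each finitely generated module has a resolution of length at most $d-1$ by modules in $\add G$.

The usual route to $\repdim A$ passes through $\std(A)$. Working in $\sfD^b(A)$ instead avoids any restriction on the field.

\begin{theorem}
\label{thm:repdim}
If $A$ is not semisimple, then
\[
\repdim A\ge\tdeg_R\Ext^*_A(X,X)+1\,.
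\]
\end{theorem}

\begin{proof}
Since $\repdim A\ge2$, it suffices to rule out that $\repdim A\le d+1$ for an integer $d$ with $1\le d<\tdeg_R\Ext^*_A(X,X)$. Suppose this happens, and let $G$ be a module attaining the representation dimension. By Auslander's result, each finitely generated module is a retract of an object in $\mcG_d^{*d}$.

Apply Proposition~\ref{prop:uniform} to $X$ and $G$, and take $f\colon X\to K$ for $J=b(d)+d$. By property (1), the cohomology of $K$ lies in degrees $0,\dots,de$. Choose a projective resolution $Q$ of $K$ that vanishes above degree $de$. Brutal truncation gives an exact triangle
\[
Q^{\ge1}\longrightarrow K\xra{\ g\ }C\longrightarrow
\]
in which $C$ is a module. Property (3) gives $y^{b(d)}gf=0$, so $y^{b(d)}f$ factors through a suspension of $Q^{\ge1}$. This complex consists of projective modules in degrees $1,\dots,de$, so $y^d$ acts on it as zero. Hence $y^Jf=0$, contradicting property (2).
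\end{proof}

Corollary~\ref{icor:Hoch} is contained in the next statement, because semisimple algebras over a perfect field are separable.

\begin{corollary}
\label{cor:Hoch}
Let $k$ be a field and $A$ a non-semisimple finite dimensional $k$-algebra with $A/\fr$ separable over $k$. Then
\[
\dim\sfD^b(A)\ge\dim\HH^*(A)\qquad\text{and}\qquad\repdim A\ge\dim\HH^*(A)+1\,.
\]
If $k$ is uncountable, then also $\dim\std(A)\ge\dim\HH^*(A)-1$.
\end{corollary}

\begin{proof}
The algebra $R=\HH^*(A)$ acts centrally on $\sfD^b(A)$. Separability implies that the kernel of $R\to\Ext^*_A(A/\fr,A/\fr)$ is nilpotent; see \cite[Proposition~4.4]{SS}. Lemma~\ref{lem:tdeg}(2) therefore gives $\dim\HH^*(A)\le\tdeg_R\Ext^*_A(A/\fr,A/\fr)$. Apply Theorems~\ref{thm:artin} and \ref{thm:repdim}.
\end{proof}

\begin{remark}
The hypothesis removed here does fail for some algebras: Hochschild cohomology need not be finitely generated even modulo nilpotent elements, by an example of Xu \cite{Xu}; see also \cite[\S4]{Sn}.

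For a finite dimensional Hopf algebra $A$ over a field $k$, one may instead take $R=\Ext^*_A(k,k)$ and $X=k$. Theorems~\ref{thm:artin} and \ref{thm:repdim} then give bounds in terms of the Krull dimension of the cohomology of $A$, whether or not it is finitely generated.
\end{remark}

We close by checking that none of the lower bounds can be raised.

\begin{example}
Let $k$ be an uncountable field of characteristic two, and let $A$ be the group algebra of an elementary abelian $2$-group of rank $n\ge1$. This is an exterior algebra on $n$ generators. The ring $R=\Ext^*_A(k,k)$ is polynomial on $n$ variables, so $\tdeg_R\Ext^*_A(k,k)=n$.

Rouquier \cite{Rq:ext} proved that $\dim\std(A)=n-1$ and $\repdim A=n+1$. Since $\fr^{n+1}=0$, filtering complexes by powers of $\fr$ gives $\dim\sfD^b(A)\le n$. Thus equality holds in Theorem~\ref{ithm:uncountable} for $\std(A)$, in Theorem~\ref{ithm:bounded} for $\sfD^b(A)$, and in Theorem~\ref{thm:repdim} for $A$.
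\end{example}

\begin{thebibliography}{99}

\bibitem{Am}
S.~A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem{Au}
M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{BC}
S.~Bai and L.~C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, Compos. Math. \textbf{159} (2023), 437--487.

\bibitem{Ba}
P.~Balmer, \emph{Separability and triangulated categories}, Adv. Math. \textbf{226} (2011), 4352--4372.

\bibitem{Be}
P.~A. Bergh, \emph{Representation dimension and finitely generated cohomology}, Adv. Math. \textbf{219} (2008), 389--400.

\bibitem{BIKO}
P.~A. Bergh, S.~B. Iyengar, H.~Krause, and S.~Oppermann, \emph{Dimensions of triangulated categories via Koszul objects}, Math. Z. \textbf{265} (2010), 849--864; arXiv:0802.0952.

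\bibitem{BV}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{Bu}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol.~262, Amer. Math. Soc., 2021.

\bibitem{Ke}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Le}
J.~C. Letz, \emph{The Rouquier dimension of the category of perfect complexes over a regular ring}, arXiv:2506.24038.

\bibitem{Mi}
Y.~Mifune, \emph{A lower bound for the Rouquier dimension of derived categories over commutative rings}, arXiv:2606.31246.

\bibitem{Ne}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud., vol.~148, Princeton Univ. Press, 2001.

\bibitem{Ol}
N.~Olander, \emph{Fully faithful functors and dimension}, preprint, 2021.

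\bibitem{Op}
S.~Oppermann, \emph{Lower bounds for Auslander's representation dimension}, Duke Math. J. \textbf{148} (2009), 211--249.

\bibitem{Rq:ext}
R.~Rouquier, \emph{Representation dimension of exterior algebras}, Invent. Math. \textbf{165} (2006), 357--367.

\bibitem{Rq:dim}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{Sn}
N.~Snashall, \emph{Support varieties and the Hochschild cohomology ring modulo nilpotence}, arXiv:0811.4506.

\bibitem{SS}
N.~Snashall and \O.~Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. (3) \textbf{88} (2004), 705--732.

\bibitem{Xu}
F.~Xu, \emph{Hochschild and ordinary cohomology rings of small categories}, Adv. Math. \textbf{219} (2008), 1872--1893.

\end{thebibliography}

\end{document}
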